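\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\ }{$\Box$\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\lqd}{\underline{D}_q}
\newcommand{\uqd}{\overline{D}_q}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\NN}{{\cal N}}
\newcommand{\KK}{{\cal K}}
\newcommand{\RR}{{\cal R}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\MI}{{\sf I}}
\newcommand{\hh}{{\sf h}}
\newcommand{\Id}{{\rm Id}}

\title{Generalised dimensions of almost self-affine measures with arbitrary displacements}
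\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $q>1$ we find the almost sure lower and upper generalised $q$-dimensions of an arbitrary measure on an almost self-affine set, without assuming any smoothness of the law of the random displacements. Falconer's formula for the lower dimension, known for displacements with a bounded density, holds for every system if and only if this law gives zero mass to every affine hyperplane. For given linear parts $T_i$ the formula still holds when a total mass of at most $|\det T_i|^{1-1/q}$ lies on hyperplanes, and this threshold is sharp. A moment inequality on the coding tree reduces the problem to the concentration of a random series, which we control by an entropy argument.
\medskip

\noindent AMS classification scheme numbers: 28A80, 37C45, 60G57
\end{abstract}

\section{Introduction}

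Let $T_1,\ldots,T_m$ be invertible linear contractions of $\R^N$. The dimension of the self-affine set generated by the maps $x\mapsto T_ix+a_i$ can depend delicately on the translations $a_i$. However, Falconer \cite{F88} and Solomyak \cite{Sol} showed that, if $\|T_i\|<\frac12$, then for almost all translations it is determined by the singular values of products of the $T_i$. Jordan, Pollicott and Simon \cite{JPS} dispensed with the bound $\frac12$ by drawing a new, independent translation for every branch at every stage of the construction. The point with code $\bi=(i_1,i_2,\ldots)$ is then
\begin{equation}
\Pi^\w(\bi)=\w_{i_1}+T_{i_1}\w_{i_1i_2}+T_{i_1}T_{i_2}\w_{i_1i_2i_3}+\cdots,\label{pi}
\end{equation}
and these points make up an {\it almost self-affine set}. A measure $\mu$ on the code space is carried by $\Pi^\w$ to a random measure $\mu^\w$ on this set.

The lower and upper generalised $q$-dimensions $\lqd$ and $\uqd$ record how fast the sum of the $q$th powers of the masses of small mesh cubes decays. Having treated typical self-affine measures for $1<q\leq2$ in \cite{F99}, Falconer proved in \cite[Theorem 8.1]{F10} that for every $\mu$ and every $q>1$, almost surely
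\begin{equation}
\lqd(\mu^\w)=\min\{d_q^-,N\},\label{formula}
\end{equation}
where, in the notation of Section 2,
\begin{equation}
d_q^-=\sup\Big\{s\geq0:\sum_{\bu\in I}\phi^s(T_\bu)^{1-q}\mu(C_\bu)^q<\infty\Big\}\qquad(\sup\emptyset=0).\label{dq}
\end{equation}
The displacements in \cite{F10} are bounded and absolutely continuous, and the proof uses a bound on their density. For the upper dimension of a general measure that paper gives only an inequality, $\uqd(\mu^\w)\leq\min\{d_q^+,N\}$, where $d_q^+$ is a companion of $d_q^-$.

Since then Gu and Miao \cite{GM} have extended (\ref{formula}) to non-autonomous constructions, Jordan and Jurga \cite{JJ} have found the Hausdorff dimension of the set for unbounded displacements with rapidly decaying tails, and B\'ar\'any and Rams \cite{BR} have studied the smoothness of $\mu^\w$ on the line. For related work on typical self-affine measures see \cite{BF13,FLM}. As far as we know, all earlier results on the $q$-dimensions of $\mu^\w$ require the displacements to have a density, since they rest on a transversality estimate obtained by integrating over a single displacement.

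Here the displacement $\w_{i_1\ldots i_k}$ has an arbitrary law $\nu_{i_k}$, subject only to the logarithmic moment that is needed for (\ref{pi}) to converge. Theorem \ref{general} shows that almost surely, for all $q>1$ and at all small scales, the moment sums of $\mu^\w$ have the same exponent as a deterministic expression formed from the mean measures of the cylinders. Our main result, Theorem \ref{main}, evaluates this expression. Write $\kappa(\nu)$ for the greatest mass that $\nu$ gives to a countable union of affine hyperplanes. If
\begin{equation}
\kappa(\nu_i)\leq|\det T_i|^{1-1/q}\qquad(1\leq i\leq m),\label{hyp}
\end{equation}
then (\ref{formula}) holds, and there is also an explicit formula for $\uqd(\mu^\w)$. Its value can be strictly less than $\min\{d_q^+,N\}$, see Section 8.

By Theorem \ref{sharp} the threshold in (\ref{hyp}) cannot be raised. Moreover a law $\nu$ gives (\ref{formula}) for all $T_i$ and all $\mu$ {\it if and only if} every affine hyperplane is $\nu$-null. On the line, therefore, the exact condition is the absence of atoms, and the displacements may well be confined to a set of dimension zero.

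The argument has two independent parts. In Section 5 we compare $\mu^\w$ with the mean measures, using an inequality of Rosenthal type at each vertex of the tree; this takes the place of the multienergy integrals of \cite{F10}. In Section 6, which is the heart of the paper, we find a substitute for transversality. A single displacement may have almost no smoothing effect, but we show that the displacements along any path together spread mass as evenly as Lebesgue measure, up to a subexponential factor. The two parts are combined in Section 7.

\section{Definitions and notation}

Our notation mostly follows \cite{F10}. Let $m\geq2$. We write $I_k=\{1,\ldots,m\}^k$ for the words of length $k$, $I=\bigcup_{k\geq0}I_k$, and $I_\infty$ for the infinite words, with shift $\sigma$. The first $k$ letters of $\bi$ form the word $\bi|k$, and the cylinder $C_\bu$ consists of the infinite words that begin with $\bu$. For $\bu=(i_1,\ldots,i_k)$ put $|\bu|=k$ and $T_\bu=T_{i_1}\cdots T_{i_k}$, with $T_\emptyset=\Id$.

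The singular values of $T$ are $\alpha_1(T)\geq\cdots\geq\alpha_N(T)$, and we set $a_-=\min_i\alpha_N(T_i)>0$ and $a_+=\max_i\alpha_1(T_i)<1$. The singular value function is $\phi^s=\alpha_1\cdots\alpha_{j-1}\alpha_j^{s-j+1}$ for $j-1\leq s\leq j\leq N$, and $\phi^s(T)=|\det T|^{s/N}$ for $s>N$. It is submultiplicative \cite{F88}. We shall also use the kernel
\begin{equation}
Z_\bu(r)=\prod_{j=1}^N\min\Big\{1,\frac r{\alpha_j(T_\bu)}\Big\}=\min_{0\leq s\leq N}\frac{r^s}{\phi^s(T_\bu)}\label{Z}
\end{equation}
of \cite{JPS}. When $r=\alpha_j(T_\bu)$ the minimum is attained at every $s\in[j-1,j]$.

Throughout, $q>1$ and, unless otherwise stated, $0<r<1$. For a finite Borel measure $\lambda$ on $\R^N$, not necessarily of bounded support, let
$$M_r(\lambda,q)=\sum_Q\lambda(Q)^q,$$
where $Q$ runs over the {\it $r$-mesh cubes} $r(p+[0,1)^N)$, $p\in\Z^N$. The generalised $q$-dimensions are
$$\lqd(\lambda)=\liminf_{r\to0}\frac{\log M_r(\lambda,q)}{(q-1)\log r},\qquad
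\uqd(\lambda)=\limsup_{r\to0}\frac{\log M_r(\lambda,q)}{(q-1)\log r}.$$
By H\"older's inequality,
\begin{equation}
M_r(\lambda,q)\geq\lambda(A)^qK^{1-q}\quad\mbox{if $A$ meets at most $K$ $r$-mesh cubes.}\label{holder}
\end{equation}
Translating or rotating the mesh, or changing $r$ by a bounded factor, alters $M_r(\lambda,q)$ by a bounded factor, since each old cube meets boundedly many new ones and conversely. Thus we may always let $r\to0$ along a geometric sequence. For the same reason $M_r(\lambda,q)$ is comparable to its average over translated meshes,
$$\|\lambda\|^q=r^{-N}\int\lambda\big(x+[0,r)^N\big)^q\,dx,$$
with constants depending only on $N$ and $q$. The norm $\|\lambda\|$, whose dependence on $q$ and $r$ we suppress, is translation invariant and satisfies
\begin{equation}
\|\lambda\|\leq\lambda(\R^N),\qquad\|\lambda+\lambda'\|^q\geq\|\lambda\|^q+\|\lambda'\|^q.\label{norm}
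\end{equation}
Total variation norms are written $\|\cdot\|_1$. We write $f(r)\approx g(r)$ if $\log(f(r)/g(r))=o(\log r)$ as $r\to0$. The letter $c$ denotes positive constants that may change from line to line.

\section{The random model}

Let $\nu_1,\ldots,\nu_m$ be Borel probability measures on $\R^N$ with
\begin{equation}
\int\log^+|x|\,d\nu_i(x)<\infty.\label{log}
\end{equation}
The displacements $\w_\bu$, indexed by the non-empty words, are independent, and $\w_\bu$ has law $\nu_i$ if $\bu$ ends in $i$. In \cite{F10} the $\nu_i$ are equal, and in \cite{JPS} they are translates of one law.

Let $W_0,W_1,\ldots$ be independent, each distributed as $\max_{1\leq i\leq m}|\w_i|$. By (\ref{log}) and the Borel--Cantelli lemma, $\sum_ka_+^kW_k$ is almost surely finite. For every $\bi$ this sum stochastically dominates the sum of the lengths of the terms of (\ref{pi}). Hence there is $R_0$ such that
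\begin{equation}
\P\{|\Pi^\w(\bi)|\leq R_0\}\geq\tfrac12\qquad\mbox{for all }\bi\in I_\infty.\label{tight}
\end{equation}
Also, if $\mu$ is a finite Borel measure on $I_\infty$, Fubini's theorem shows that almost surely (\ref{pi}) converges for $\mu$-almost all $\bi$, so the image measure $\mu^\w$ is defined. If the $\nu_i$ are equal and (\ref{log}) fails, then the terms of (\ref{pi}) are almost surely unbounded, so this condition cannot be dropped.

For $\bu\in I$ let $\mu^\w_\bu$ be the image of $\mu|_{C_\bu}$ under $\bi\mapsto\sum_{k\geq|\bu|}T_{\bi|k}\,\w_{\bi|k+1}$. Then $\mu^\w_\emptyset=\mu^\w$ and
\begin{equation}
\mu^\w_\bu(A)=\sum_{i=1}^m\mu^\w_{\bu i}(A-T_\bu\w_{\bu i}),\label{rec}
\end{equation}
where the $m$ summands are independent. The {\it mean measures} are
\begin{equation}
\mb_\bu(A)=\E\mu_\bu^\w(A)=\int_{C_\bu}\P\{T_\bu\Pi^\w(\sigma^{|\bu|}\bi)\in A\}\,d\mu(\bi),\qquad\mb=\mb_\emptyset.\label{mean}
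\end{equation}

We call a law {\it hyperplane-null} if it vanishes on every affine hyperplane. For any $\nu$, the supremum $\kappa(\nu)$ of $\nu(F)$ over countable unions $F$ of affine hyperplanes is attained. If $F$ attains it, the restriction of $\nu$ to the complement of $F$ is hyperplane-null.

\section{Two deterministic moment sums}

The dimensions of $\mu^\w$ will be expressed in terms of
\begin{equation}
\Psi_r(q)=\sup_{k\geq0}\sum_{\bu\in I_k}M_r(\mb_\bu,q),\qquad
S_r(q)=\sup_{k\geq0}\sum_{\bu\in I_k}\mu(C_\bu)^qZ_\bu(r)^{q-1}.\label{sums}
\end{equation}
The second does not involve the laws $\nu_i$. One inequality between them always holds.

\begin{lem}\label{cover}
There is $c>0$, independent of $\mu$, $\bu$ and $r$, such that
$M_r(\mb_\bu,q)\geq c\,\mu(C_\bu)^qZ_\bu(r)^{q-1}$. In particular $\Psi_r(q)\geq cS_r(q)$.
\end{lem}

\begin{pf}
By (\ref{tight}) and (\ref{mean}), the ellipsoid $T_\bu B(0,R_0)$ has $\mb_\bu$-measure at least $\frac12\mu(C_\bu)$. It meets at most $c/Z_\bu(r)$ mesh cubes, so (\ref{holder}) applies.
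\end{pf}

\begin{lem}\label{liminf}
If $\mu$ is a probability measure, then
$$\liminf_{r\to0}\frac{\log S_r(q)}{(q-1)\log r}=\min\{d_q^-,N\}.$$
\end{lem}

\begin{pf}
Call the left side $t$. Since $r^{N(q-1)}\leq S_r(q)\leq1$ we have $0\leq t\leq N$. If $0\leq s<\min\{d_q^-,N\}$, then (\ref{Z}) and (\ref{dq}) give $S_r(q)\leq cr^{s(q-1)}$, so $t\geq s$.

Conversely let $0<s<t$, with $j-1<s\leq j$. A word with $2^{-l-1}<\alpha_j(T_\bu)\leq2^{-l}$ has length at most $c(l+1)$, and
$$\phi^s(T_\bu)^{-1}=\alpha_j(T_\bu)^{-s}Z_\bu(\alpha_j(T_\bu))\leq2^{(l+1)s}Z_\bu(2^{-l}).$$
The series in (\ref{dq}) is therefore at most $c\sum_{l\geq0}(l+1)2^{ls(q-1)}S_{2^{-l}}(q)<\infty$, and so $d_q^-\geq s$.
\end{pf}

\section{Probabilistic estimates}

In this section the $\nu_i$ are arbitrary laws satisfying (\ref{log}). We start with a form of Rosenthal's inequality \cite{Ros} in which one constant is close to $1$.

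\begin{lem}\label{ros}
For each $\ep>0$ there is $c=c(\ep,q)$ such that, if $X_1,\ldots,X_m$ are independent, bounded and non-negative, with sum $S$, then
$$\E S^q\leq(1+\ep)\sum_i\E X_i^q+c(\E S)^q.$$
\end{lem}

\begin{pf}
For $\delta>0$ and $a,b\geq0$ we have $(a+b)^{q-1}\leq(1+\delta)a^{q-1}+c_\delta b^{q-1}$. Taking $a=X_i$ and $b=S-X_i$, which are independent,
$$\E S^q=\sum_i\E(X_iS^{q-1})\leq(1+\delta)\sum_i\E X_i^q+c_\delta\,\E S\,(\E S^q)^{1-1/q}.$$
By Young's inequality the last term is at most $\delta\E S^q+c'_\delta(\E S)^q$. Rearrange and take $\delta$ small.
\end{pf}

For a finite measure $\mu$ on $I_\infty$ put
$$\NN(\mu)=\sup_{k\geq0}\Big(\sum_{\bu\in I_k}\|\mb_\bu\|^q\Big)^{1/q},$$
so that $\NN(\mu)^q$ is comparable to $\Psi_r(q)$. As a function of $\mu$ this is increasing and subadditive, and $\NN(\mu)\leq\mu(I_\infty)$.

\begin{prop}\label{moments}
For each $\ep>0$ there are $c,c'>0$, independent of $\mu$ and $r$, such that
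\begin{equation}
\NN(\mu)^q\leq(\E\|\mu^\w\|)^q\leq\E\|\mu^\w\|^q\leq cr^{-\ep}\NN(\mu)^q\label{mom}
\end{equation}
and
\begin{equation}
\P\{\|\mu^\w\|\geq\tfrac12\NN(\mu)\}\geq c'r^\ep.\label{pz}
\end{equation}
\end{prop}

\begin{pf}
Since $\mu^\w$ is a sum of translates of the $\mu^\w_\bu$, $\bu\in I_k$, (\ref{norm}) gives $\|\mu^\w\|\geq(\sum_{\bu\in I_k}\|\mu^\w_\bu\|^q)^{1/q}$. Taking expectations and using Minkowski's integral inequality gives the first inequality of (\ref{mom}). The second is Jensen's.

Next apply Lemma \ref{ros} to the sum (\ref{rec}) with $A=x+[0,r)^N$, and integrate over $x$. The translations disappear, leaving
$$\E\|\mu_\bu^\w\|^q\leq(1+\delta)\sum_i\E\|\mu^\w_{\bu i}\|^q+c_\delta\|\mb_\bu\|^q$$
for any $\delta>0$. We iterate this down to the first level $n$ with $a_+^n\leq r$. For $\bu\in I_n$ we have $Z_\bu(r)=1$, so $\|\mu_\bu^\w\|\leq\mu(C_\bu)\leq c\|\mb_\bu\|$ by Lemma \ref{cover}. Hence
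$$\E\|\mu^\w\|^q\leq(1+\delta)^n(nc_\delta+c)\,\NN(\mu)^q,$$
which gives the last inequality of (\ref{mom}) when $\delta$ is small.

If $P$ is the probability in (\ref{pz}), then $\NN(\mu)\leq\E\|\mu^\w\|\leq\frac12\NN(\mu)+(\E\|\mu^\w\|^q)^{1/q}P^{1-1/q}$. So (\ref{pz}) follows from (\ref{mom}) with $\ep(q-1)$ in place of $\ep$.
\end{pf}

To bring the probability in (\ref{pz}) close to $1$, we cut $\mu$ into many pieces whose images are independent up to translation.

\begin{prop}\label{amplify}
Let $\mu$ be a probability measure and $\ep>0$. There is $c>0$ such that, for all sufficiently small $r$,
$$\P\{\|\mu^\w\|<\tfrac12r^{2\ep}\NN(\mu)\}\leq\exp(-cr^{-\ep}).$$
\end{prop}

\begin{pf}
If $\mu$ has an atom, then $\|\mu^\w\|$ is at least its mass and there is nothing to prove. Otherwise put $t=r^{2\ep}\NN(\mu)>0$. Since $\NN(\mu|_{C_\bu})\leq\mu(C_\bu)$, only finitely many words have $\NN(\mu|_{C_\bu})\geq t$.

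We choose words $\bu_1,\bu_2,\ldots$ in turn. Let $G_l$ be the complement of $C_{\bu_1}\cup\cdots\cup C_{\bu_{l-1}}$. If $\NN(\mu|_{G_l})<t$ we stop. If not, let $\bu_l$ be a longest word for which $F_l=G_l\cap C_{\bu_l}$ satisfies $\NN(\mu|_{F_l})\geq t$. The words chosen are distinct, so the process stops, say after $L$ of them. By maximality and subadditivity $\NN(\mu|_{F_l})\leq mt$. Thus $\NN(\mu)\leq Lmt+t$, that is $L\geq(r^{-2\ep}-1)/m$.

By translation invariance, $Y_l=\|(\mu|_{F_l})^\w\|$ depends only on those $\w_\bv$ for which $\bv$ properly extends $\bu_l$ and $C_\bv$ meets $F_l$. Such a $C_\bv$ lies in $C_{\bu_l}$, and so misses $F_{l'}$ for all $l'>l$. Hence $Y_1,\ldots,Y_L$ are independent. As $\|\mu^\w\|\geq\max_lY_l$, (\ref{pz}) gives $\P\{\|\mu^\w\|<\frac12t\}\leq(1-c'r^\ep)^L$.
\end{pf}

\section{Entropy estimates}

We now bound the moment sums of the mean measures from above. This is a question about the displacements along a single path.

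Let $\Sigma=\{1,\ldots,m\}^\Z$, with left shift $\sigma$. For $\tau\in\Sigma$ define $A_k=A_k(\tau)$, $k\in\Z$, by $A_0=\Id$ and $A_{k+1}=A_kT_{\tau_k}$, so that $A_{j+k}(\tau)=A_j(\tau)A_k(\sigma^j\tau)$.

\begin{prop}\label{key}
Suppose that the $\nu_i$ have compact supports, and let $B$ be a closed ball centred at $0$ with ${\rm supp}\,\nu_i+T_iB\subseteq B$ for all $i$. Put $b_i=|\det T_i|$ if $\nu_i$ is hyperplane-null, and $b_i=1$ otherwise. For each $\gamma>0$ there is $c$ such that, for all $\tau\in\Sigma$, $n\geq1$ and $y\in\R^N$,
\begin{equation}
\P\Big\{y\in\sum_{k=0}^{n-1}A_kw_k+A_nB\Big\}\leq c\,e^{\gamma n}\prod_{k=0}^{n-1}b_{\tau_k},\label{keyeq}
\end{equation}
where the $w_k$ are independent with laws $\nu_{\tau_k}$.
\end{prop}

We argue by contradiction, and assume until the end of the proof that {\it the conclusion fails for some $\gamma>0$}. From this we extract a stationary process with $y_k=w_k+T_{\tau_k}y_{k+1}$ in which $y_0$ carries too little information about $w_0$ to make up for the contraction. Consequently, when the $w_k$ are perturbed by Gaussian noise, the noise added to $w_0$ must raise the entropy of the perturbed $y_0$ by a definite amount. On the other hand, part of the law of $y_0$ turns out to be almost invariant under certain small translations, and noise fitted to these translations raises the entropy by very little.

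Write $\KL(\cdot\|\cdot)$ for relative entropy, $\MI(\cdot\,;\cdot)$ for mutual information and $\hh$ for differential entropy. We use their standard properties, see \cite{CT,DE,Gray}. If $W$ is a random element that determines $\tau_k$, put
$$\KK(w_k\mid W)=\E\,\KL\big({\rm law}(w_k\mid W)\,\big\|\,\nu_{\tau_k}\big).$$
This does not increase if $W$ is replaced by a function of $W$. If it is finite, the law of $(W,w_k)$ is absolutely continuous with respect to ${\rm law}(W)\otimes\nu_{\tau_k}$, the measure obtained by sampling $W$ and then sampling from $\nu_{\tau_k}$.

The first step follows the method of Donsker and Varadhan \cite{DV} for large deviations.

\begin{lem}\label{process}
There is a stationary ergodic process $(\tau_k,y_k,w_k)_{k\in\Z}$, with values in $\{1,\ldots,m\}\times B\times B$, such that $y_k=w_k+T_{\tau_k}y_{k+1}$ and
\begin{equation}
\KK(w_0\mid\tau,y_0)\leq-\E\log b_{\tau_0}-\gamma,\qquad\KK(w_0\mid\tau,y_1)<\infty.\label{info}
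\end{equation}
\end{lem}

\begin{pf}
For arbitrarily large $n$ there are $\tau$ and $y$ for which the event $E_n$ in (\ref{keyeq}) has probability at least $e^{\gamma n}\prod_{k<n}b_{\tau_k}$. Put $y_0=y$ and $y_{k+1}=T_{\tau_k}^{-1}(y_k-w_k)$. Then $E_n=\{y_n\in B\}$, and on this event $y_0,\ldots,y_n$ all lie in $B$.

Condition on $E_n$. Let $\Lambda_n$ be the average over $0\leq k<n$ of the laws of $(\sigma^k\tau,y_k,w_k)$, and let $\Theta_n$ be its marginal on $\Sigma\times B$. Since $y_k$ is a function of $w_0,\ldots,w_{k-1}$, the chain rule and the joint convexity of relative entropy give
$$-\log\P(E_n)=\sum_{k<n}\KK(w_k\mid w_0,\ldots,w_{k-1})\geq\sum_{k<n}\KK(w_k\mid y_k)\geq n\,\KL(\Lambda_n\|\Theta_n\otimes\nu_{\tau_0}).$$
Let $\Lambda$ be a weak limit point of the $\Lambda_n$ on the compact space $\Sigma\times B\times B$, with marginal $\Theta$. By joint lower semicontinuity,
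\begin{equation}
\KL(\Lambda\|\Theta\otimes\nu_{\tau_0})+\int\log b_{\tau_0}\,d\Theta\leq-\gamma.\label{lsc}
\end{equation}
In particular $\Lambda$ has a density $a(\tau,y,w)$ with respect to $\Theta\otimes\nu_{\tau_0}$.

The continuous map $(\tau,y,w)\mapsto(\sigma\tau,T_{\tau_0}^{-1}(y-w))$ sends $\Lambda_n$ to within $2/n$ of $\Theta_n$ in total variation, and so sends $\Lambda$ to $\Theta$. Thus $\Theta$ is stationary for the Markov chain which, at $(\tau,y)$, samples $w$ from $a(\tau,y,w)\,d\nu_{\tau_0}(w)$ and then applies this map. The left side of (\ref{lsc}) is the $\Theta$-integral of the function $\int a\log a\,d\nu_{\tau_0}+\log b_{\tau_0}$. By the ergodic decomposition of stationary measures \cite[Appendix A.1]{Kif}, we may replace $\Theta$ by an ergodic stationary measure for the same chain for which this integral is still at most $-\gamma$. The corresponding two-sided stationary chain $(\sigma^k\tau,y_k)$, together with the sampled $w_k$, is our process. It satisfies the first part of (\ref{info}).

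Let $h=\KK(w_0\mid\tau,y_0)$. By the Markov property, the law of $(w_0,\ldots,w_{n-1})$ given $(\tau,y_0)$ has mean relative entropy $nh$ with respect to $\prod_{k<n}\nu_{\tau_k}$. Forgetting $y_0$ cannot increase this. Applying the chain rule from right to left and using stationarity,
$$\sum_{l=0}^{n-1}\KK(w_0\mid\tau,w_1,\ldots,w_l)\leq nh.$$
The terms increase with $l$ to $\KK(w_0\mid\tau,w_1,w_2,\ldots)$, which is therefore at most $h$. As $y_1=w_1+T_{\tau_1}w_2+\cdots$, the second part of (\ref{info}) follows.
\end{pf}

Until the end of the proof of Proposition \ref{key}, $\P$ and $\E$ refer to this process, and $\sigma$ also denotes its shift.

\begin{lem}\label{periods}
There are invertible matrices $U_1,U_2,\ldots$ and $\{0,1\}$-valued random variables $J_j=J_0\circ\sigma^j$, $j\in\Z$, with $\P\{J_0=1\}>0$, such that $\xi=(\tau_j,J_j)_{j\in\Z}$ has the following properties.

{\rm(a)} $\xi$ is almost surely a function of $(\tau,y_0)$.

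{\rm(b)} For each $p\in\Z^N$, conditionally on $J_0=1$, the law of $(\xi,y_0+U_lp)$ converges in total variation to that of $(\xi,y_0)$ as $l\to\infty$.
\end{lem}

\begin{pf}
Put $X_k=A_ky_k$, so that $X_k=X_{k+1}+A_kw_k$, and let $\Theta_k$ be the law of $(\tau,X_k)$ on $\Sigma\times\R^N$. By (\ref{info}) and stationarity,
\begin{equation}
{\rm law}(\tau,X_k,w_k)\ll\Theta_k\otimes\nu_{\tau_k},\qquad{\rm law}(\tau,X_{k+1},w_k)\ll\Theta_{k+1}\otimes\nu_{\tau_k}.\label{ac}
\end{equation}
For a vector $v$, which may depend on $\tau$, write $t_v$ for the map $(\tau,x)\mapsto(\tau,x+v)$ and for its action on measures.

{\it The matrices $U_l$.} Since $\KK\geq0$, (\ref{info}) shows that $\P\{\tau_0=i\}>0$ for some $i$ with $\nu_i$ hyperplane-null. Take $k=0$ in (\ref{ac}) and multiply the two densities by the indicator of $\{\tau_0=i\}$. Fixing the value $z$ of the last variable, we obtain functions $f_z\in L^1(\Theta_0)$ and $g_z\in L^1(\Theta_1)$. As $X_0=X_1+w_0$, uniqueness of disintegration gives
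\begin{equation}
f_z\Theta_0=t_z(g_z\Theta_1)\label{fg}
\end{equation}
for $\nu_i$-almost all $z$. The map $z\mapsto(z,f_z,g_z)$ is measurable into a separable metric space, so almost all its values lie in the support of the image of $\nu_i$. Fix such a $z$ for which (\ref{fg}) holds and $\lambda_0=f_z\Theta_0\neq0$. For each $l$, the set of $z'$ that satisfy (\ref{fg}) and
$$|z'-z|+\|f_{z'}-f_z\|_1+\|g_{z'}-g_z\|_1<1/l$$
has positive $\nu_i$-measure, so it lies in no hyperplane. Hence $N$ of the differences $z'-z$ are linearly independent, and we take them as the columns of $U_l$. For each of them, by (\ref{fg}),
$$\|t_{z'-z}\lambda_0-\lambda_0\|_1\leq\|t_{z'}(g_z\Theta_1)-t_{z'}(g_{z'}\Theta_1)\|_1+\|f_{z'}\Theta_0-f_z\Theta_0\|_1<1/l.$$
So $U_l\to0$, and $\|t_{U_lp}\lambda_0-\lambda_0\|_1\to0$ for each $p\in\Z^N$ by the triangle inequality.

{\it The variables $J_j$.} For $j\in\Z$ let $\RR_j$ be the class of finite measures $\lambda$ on $\Sigma\times\R^N$ such that
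$$\lim_{l\to\infty}\|t_{A_jU_lp}\lambda-\lambda\|_1=0\qquad\mbox{for all }p\in\Z^N.$$
It is closed under sums and total variation limits. It is preserved by every $t_v$, and by the operations of replacing $x$ by $x\pm A_kw$ with $w$ sampled from $\nu_{\tau_k}$, since these commute with translations and do not increase total variation. Moreover, if $\lambda\in\RR_j$ then $f\lambda\in\RR_j$ for every non-negative $f\in L^1(\lambda)$. For bounded uniformly continuous $f$ this holds because $U_l\to0$, and such $f$ are dense.

It follows that among the Borel sets $Y$ with $\Theta_k|_Y\in\RR_j$ there is one, $Y_{j,k}$, of greatest $\Theta_k$-measure, and that
\begin{equation}
\mbox{a finite measure $\lambda\ll\Theta_k$ lies in $\RR_j$ if and only if it is carried by $Y_{j,k}$.}\label{band}
\end{equation}
Let $F_{j,k}$ be the event $\{(\tau,X_k)\in Y_{j,k}\}$. By (\ref{ac}), the law of $(\tau,X_k,w_k)$ restricted to this event is absolutely continuous with respect to $\Theta_k|_{Y_{j,k}}\otimes\nu_{\tau_k}$. By the closure properties above, the law of $(\tau,X_{k+1})=(\tau,X_k-A_kw_k)$ restricted to $F_{j,k}$ then lies in $\RR_j$. So (\ref{band}) gives $F_{j,k}\subseteq F_{j,k+1}$ up to a null set. The second relation in (\ref{ac}) gives the reverse inclusion in the same way. Thus, up to null sets, $F_{j,k}$ does not depend on $k$, and we let $J_j$ be its indicator.

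Taking $k=0$ gives $J_j=1_{Y_{j,0}}(\tau,y_0)$, which proves (a). The bijection $(\tau,x)\mapsto(\sigma^j\tau,A_j^{-1}x)$ carries $\Theta_j$ to $\Theta_0$ and $\RR_j$ onto $\RR_0$, so taking $k=j$ gives $J_j=1_{Y_{0,0}}(\sigma^j\tau,y_j)=J_0\circ\sigma^j$. Since $0\neq\lambda_0\in\RR_0$, we have $\P\{J_0=1\}>0$.

{\it Property {\rm(b)}.} Let $\lambda=\Theta_0|_{Y_{0,0}}\in\RR_0$. Put $v=U_lp$ and let $\eta=\lambda\wedge t_{-v}\lambda$ be the greatest measure below both $\lambda$ and $t_{-v}\lambda$. Then $\eta\leq\lambda$ and $t_v\eta\leq\lambda$, and both tend to $\lambda$ in total variation as $l\to\infty$.

For each $j$, the measures $t_v(\eta|_{Y_{j,0}})$ and $t_{-v}((t_v\eta)|_{Y_{j,0}})$ lie in $\RR_j$ and are at most $\Theta_0$. By (\ref{band}) they are carried by $Y_{j,0}$. Hence $1_{Y_{j,0}}\circ t_v=1_{Y_{j,0}}$ holds $\eta$-almost everywhere, for all $j$. In other words, $\xi$, regarded as a function of $(\tau,y)$, satisfies $\xi(\tau,y+v)=\xi(\tau,y)$ for $\eta$-almost all $(\tau,y)$. So the image of $\eta$ under $(\tau,y)\mapsto(\xi(\tau,y),y+v)$ equals the image of $t_v\eta$ under $(\tau,y)\mapsto(\xi(\tau,y),y)$. The images of $\lambda$ under these two maps therefore differ by at most $\|\lambda-\eta\|_1+\|\lambda-t_v\eta\|_1$, which tends to $0$.
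\end{pf}

We shall twice use the following remark. If $f$ is a real random variable, not necessarily integrable, then
\begin{equation}
f-f\circ\sigma\leq g\ \mbox{ and }\ \E g^+<\infty\quad\mbox{imply}\quad\E g\geq0.\label{cob}
\end{equation}
Indeed $(f-f\circ\sigma^n)/n\to0$ in probability, while the ergodic averages of $g$ converge to $\E g\in[-\infty,\infty)$.

We have no control over the shapes of the $U_l$, which may be extremely eccentric. The next lemma gives a bound that is uniform over all matrices. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{lem}\label{relation}
There is a function $\rho=\rho(\xi)\geq0$ with $\E\log(1+\rho)<\infty$ such that almost surely, for every $N\times N$ matrix $U$,
$$J_0UU^*\leq\rho\sum_{j\geq1}J_jA_jUU^*A_j^*.$$
\end{lem}

\begin{pf}
Give the space of $N\times N$ matrices the Hilbert--Schmidt inner product. Let $V$ be the span of $\{J_jA_j:j\geq0\}$ and $V'$ the span of $\{J_jA_j:j\geq1\}$. By ergodicity these are almost surely non-zero. Left multiplication by $T_{\tau_0}$ is an isomorphism $L$ from $V\circ\sigma$ onto $V'\subseteq V$. So $\dim V\circ\sigma\leq\dim V$, and stationarity forces equality. Thus $V'=V$ almost surely.

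The operators
$$K=\sum_{j\geq0}J_j\langle A_j,\cdot\rangle A_j,\qquad K'=\sum_{j\geq1}J_j\langle A_j,\cdot\rangle A_j=L(K\circ\sigma)L^*$$
are therefore positive definite on $V$. Put $M=J_0\Id\in V$ and $\rho=\langle M,K'^{-1}M\rangle$. Since $K=K'+\langle M,\cdot\rangle M$ and the singular values of $L$ are at least $a_-$,
$$\det K=(1+\rho)\det K'\geq(1+\rho)\,a_-^{2N^2}\det(K\circ\sigma).$$
Applying (\ref{cob}) to $f=-\log\det K$ gives $\E\log(1+\rho)\leq2N^2\log(1/a_-)$.

Finally $M=\sum_{j\geq1}J_jc_jA_j$, where $c_j=\langle A_j,K'^{-1}M\rangle$, and $\sum_{j\geq1}J_jc_j^2=\rho$. By the Cauchy--Schwarz inequality, $J_0|U^*x|^2\leq\rho\sum_{j\geq1}J_j|U^*A_j^*x|^2$ for all $x\in\R^N$.
\end{pf}

We can now compare entropies. The balance between $\MI(w_0;y_0)$ and the contraction in (\ref{ent1}) below is in the spirit of the projection entropy of Feng and Hu \cite{FH}, and Gaussian smoothing was used to measure entropy at a scale by Breuillard and Varj\'u \cite{BV}.
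\medskip

\begin{pf}[Proof of Proposition \ref{key}]
Let $\zeta_0,\zeta_1,\ldots$ be standard Gaussian vectors in $\R^N$, independent of each other and of the process. For $R>0$ and $U=U_l$ put
$$G=R\sum_{j\geq0}J_jA_jU\zeta_j,\qquad G'=R\sum_{j\geq1}J_jA_jU\zeta_j.$$
In (\ref{ent1}) and (\ref{ent2}), $\hh$ and $\MI$ are computed for the conditional laws given $\xi$, and so are functions of $\xi$. Given $\xi$, the vectors $G$ and $G'$ are non-degenerate Gaussians independent of the process, and $y_0$ is bounded. So $H=\hh(y_0+G)$ and $H'=\hh(y_0+G')$ are almost surely finite.

We have $y_0+G'=w_0+T_{\tau_0}(y_1+T_{\tau_0}^{-1}G')$, and the vector in brackets has entropy $H\circ\sigma$. By data processing, and since conditioning does not increase entropy,
\begin{equation}
H'=\MI(w_0;y_0+G')+\hh(y_0+G'\mid w_0)\leq\MI(w_0;y_0)+\log|\det T_{\tau_0}|+H\circ\sigma.\label{ent1}
\end{equation}
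By Lemma \ref{periods}(a), $\E\,\MI(w_0;y_0)\leq\KK(w_0\mid\xi,y_0)=\KK(w_0\mid\tau,y_0)$. As $|\det T_i|\leq b_i$, (\ref{info}) gives
\begin{equation}
\E\big(\MI(w_0;y_0)+\log|\det T_{\tau_0}|\big)\leq-\gamma.\label{neg}
\end{equation}

Next we bound $H-H'=\MI(\zeta_0;y_0+G)$, which vanishes if $J_0=0$. Write $R\zeta_0=p+\theta$ with $p\in\Z^N$ and $\theta\in[-\frac12,\frac12)^N$. If $J_0=1$, then $y_0+G$ is the sum of $y_0+Up$ and $G'+U\theta$, and these are independent given $\zeta_0$ (and $\xi$). Hence
\begin{align}
H-H'&\leq J_0\,\MI(p;y_0+Up)+J_0\big(\hh(G'+U\theta)-\hh(G')\big)\nonumber\\
&\leq J_0\,\MI(p;y_0+Up)+\tfrac N2\log(1+\rho/R^2).\label{ent2}
\end{align}
For the last step, note that $\theta$ has covariance at most $\Id$. By Lemma \ref{relation} the covariance of $G'+U\theta$ is at most $1+\rho/R^2$ times that of $G'$, and Gaussians maximise entropy for a given covariance.

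By dominated convergence we may fix $R$, independently of $l$, so that the last term of (\ref{ent2}) has expectation less than $\gamma/3$. The law of $p$ is now fixed and has finite Shannon entropy. Condition on $J_0=1$ and put $W_l=(\xi,y_0+U_lp)$. By Lemma \ref{periods}(b), the law of $(p,W_l)$ converges in total variation to the product of the laws of $p$ and $(\xi,y_0)$. So $\P\{p=k\mid W_l\}\to\P\{p=k\}$ in $L^1$ for each $k\in\Z^N$. By Fatou's lemma for the sum over $k$, the conditional entropy of $p$ given $W_l$ tends to the entropy of $p$. This says that $\E(J_0\,\MI(p;y_0+U_lp))\to0$, and we fix $l$ so that this expectation is less than $\gamma/3$.

Adding (\ref{ent1}) and (\ref{ent2}) and using (\ref{neg}), we find that $H-H\circ\sigma$ is bounded above by an integrable function with expectation at most $-\gamma/3$. This contradicts (\ref{cob}).
\end{pf}

We return to the model of Section 3. Grouping the displacements into long blocks allows us to admit both unbounded supports and mass on hyperplanes.

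\begin{prop}\label{meanbound}
Suppose that $(\ref{hyp})$ holds. For each $\ep>0$ there is $c$ such that, for all $\bu\in I$ and all $r$,
$$M_r(\mb_\bu,q)\leq c\,r^{-\ep}\mu(C_\bu)^qZ_\bu(r)^{q-1}.$$
\end{prop}

\begin{pf}
By (\ref{mean}) and Minkowski's inequality it suffices to show, uniformly in $\bi\in I_\infty$, that the law $\lambda$ of $T_\bu\Pi^\w(\bi)$ satisfies $M_r(\lambda,q)\leq cr^{-\ep}Z_\bu(r)^{q-1}$. Write $\Pi^\w(\bi)=\sum_{k\geq0}A_kw_k$, where $\tau_k=i_{k+1}$ and $w_k=\w_{\bi|k+1}$.

Let $\delta>0$ and fix an integer $L$ with $2^{1/L}\leq e^\delta$. By removing a countable union of hyperplanes from a large ball, and using (\ref{hyp}), we obtain bounded sets $D_i$ such that $\nu_i|_{D_i}$ is non-zero and hyperplane-null and
\begin{equation}
1-\nu_i(D_i)\leq e^\delta|\det T_i|^{1-1/q}.\label{Di}
\end{equation}
Let $n$ be the least multiple of $L$ with $a_+^n\leq r$, and divide $\{0,\ldots,n-1\}$ into consecutive blocks of length $L$. In each block {\it select} the first $k$ with $w_k\in D_{\tau_k}$, and call the block {\it bad} if there is none. For a union $F$ of blocks put $\Delta_F=\prod_{k\in F}|\det T_{\tau_k}|$, and let $E_F$ be the event that $F$ is the union of the bad blocks. By (\ref{Di}),
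\begin{equation}
\P(E_F)\leq e^{\delta n}\Delta_F^{1-1/q}.\label{PF}
\end{equation}

On $E_F$, condition on the set of selected indices and on all unselected $w_k$, including those with $k\geq n$. The selected $w_k$ remain independent, with laws $\nu_{\tau_k}(\cdot\mid D_{\tau_k})$. Up to an additive constant, $\Pi^\w(\bi)$ then equals $X=\sum_{j<n/L}A_{jL}w'_j$, where $w'_j=A_{jL}^{-1}A_kw_k$ if $k$ is selected in the $j$th block, and $w'_j=0$ if that block is bad. The pair consisting of the matrix $A_{jL}^{-1}A_{(j+1)L}$ and the law of $w'_j$ belongs to a finite list that does not depend on $\bi$, $\bu$ or $r$. These laws have compact support, and they are hyperplane-null except for bad blocks. Proposition \ref{key}, applied to this list, provides a ball $B$ such that $X\in B$ and every translate of $A_nB$ contains $X$ with conditional probability at most $ce^{\delta n}|\det A_n|/\Delta_F$.

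Let $Q$ be an $r$-mesh cube. If $T_\bu\Pi^\w(\bi)\in Q$, then $X$ lies in the intersection $\Omega$ of $B$ with a fixed translate of $T_\bu^{-1}Q$. The set $\Omega$ is contained in a rectangular box with sides $c\min\{1,r/\alpha_j(T_\bu)\}\geq r$. Take a maximal disjoint family of translates of $\frac12A_nB$ with centres in $\Omega$. They have diameter at most $cr$, so by comparing volumes there are at most $cZ_\bu(r)/|\det A_n|$ of them. The concentric translates of $A_nB$ cover $\Omega$. Averaging over the conditioning, the law $\lambda_F$ of $T_\bu\Pi^\w(\bi)$ given $E_F$ therefore satisfies
$$\lambda_F(Q)\leq ce^{\delta n}Z_\bu(r)/\Delta_F.$$
Since $M_r(\lambda_F,q)\leq\max_Q\lambda_F(Q)^{q-1}$, Minkowski's inequality and (\ref{PF}) give
$$M_r(\lambda,q)^{1/q}\leq\sum_F\P(E_F)M_r(\lambda_F,q)^{1/q}\leq c\,2^{n/L}e^{2\delta n}Z_\bu(r)^{1-1/q}\leq c\,e^{3\delta n}Z_\bu(r)^{1-1/q}.$$
As $n\leq L+\log r/\log a_+$, the result follows on taking $\delta$ small.
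\end{pf}

\section{Main results}

In this section $T_1,\ldots,T_m$ are any invertible linear contractions of $\R^N$, $\mu$ is any Borel probability measure on $I_\infty$, and $\mu^\w$ is the random measure of Section 3, with laws $\nu_i$ satisfying (\ref{log}). The sums $\Psi_r(q)$ and $S_r(q)$ were defined in (\ref{sums}). The first theorem needs no further hypothesis, and so applies even to discrete displacements.

\begin{theo}\label{general}
Almost surely, for all $q>1$,
$$M_r(\mu^\w,q)\approx\E M_r(\mu^\w,q)\approx\Psi_r(q).$$
Thus $\lqd(\mu^\w)$ and $\uqd(\mu^\w)$ are the lower and upper limits of $\log\Psi_r(q)/((q-1)\log r)$ as $r\to0$.
\end{theo}

\begin{pf}
The second relation is (\ref{mom}). For fixed $q$ and $\ep$, apply Markov's inequality with (\ref{mom}), Proposition \ref{amplify} and the Borel--Cantelli lemma. Almost surely, for all sufficiently small $r$ of the form $2^{-n}$,
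$$2^{-q}r^{2\ep q}\NN(\mu)^q\leq\|\mu^\w\|^q\leq r^{-2\ep}\NN(\mu)^q.$$
Hence almost surely $M_r(\mu^\w,q)\approx\Psi_r(q)$ for all rational $q>1$.

For a probability vector $(t_j)$, the function $f(q)=-\log\sum_jt_j^q$ satisfies
$$\frac q{q'}f(q')\leq f(q)\leq\frac{q-1}{q'-1}f(q')\qquad(1<q'<q),$$
by the monotonicity of $\ell^q$ norms and Jensen's inequality. These bounds hold for $-\log M_r(\mu^\w,q)$, and also for $-\log\Psi_r(q)$, which is an infimum of such functions. Since $-\log\Psi_r(q)\leq N(q-1)\log(1/r)+O(1)$ by Lemma \ref{cover}, letting $q'$ increase to $q$ through the rationals completes the proof.
\end{pf}

\begin{theo}\label{main}
Almost surely the following holds for every $q>1$ such that
$$\kappa(\nu_i)\leq|\det T_i|^{1-1/q}\qquad(1\leq i\leq m),$$
and so for every $q>1$ if the $\nu_i$ are hyperplane-null. We have
$$M_r(\mu^\w,q)\approx S_r(q)=\sup_{k\geq0}\sum_{\bu\in I_k}\mu(C_\bu)^q\prod_{j=1}^N\min\Big\{1,\frac r{\alpha_j(T_\bu)}\Big\}^{q-1},$$
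and consequently
$$\lqd(\mu^\w)=\min\{d_q^-,N\},\qquad\uqd(\mu^\w)=\limsup_{r\to0}\frac{\log S_r(q)}{(q-1)\log r}.$$
\end{theo}

\begin{pf}
Lemma \ref{cover} and Proposition \ref{meanbound} give $\Psi_r(q)\approx S_r(q)$. Now apply Theorem \ref{general} and Lemma \ref{liminf}.
\end{pf}

The hypothesis of Theorem \ref{main} is best possible in two senses.

\begin{theo}\label{sharp}
Let $q>1$, and let all the displacements have the same law $\nu$, satisfying $(\ref{log})$.

{\rm(1)} Formula $(\ref{formula})$ holds almost surely for every choice of $m$, $T_1,\ldots,T_m$ and $\mu$ if and only if $\nu$ is hyperplane-null.

{\rm(2)} Let $T$ be an invertible linear contraction, and suppose that $\nu$ has an atom of mass $\theta>|\det T|^{1-1/q}$. If $T_1=\cdots=T_m=T$ with $m>1/|\det T|$, and $\mu$ is the uniform Bernoulli measure, then almost surely $\uqd(\mu^\w)<N=\min\{d_q^-,N\}$.
\end{theo}

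\begin{pf}
(1) Sufficiency is contained in Theorem \ref{main}. Conversely, suppose that $\nu(F)=\theta>0$ for a bounded subset $F$ of a hyperplane. Take $T_i=\beta\,\Id$ with $0<\beta<1$, $m>\beta^{-N}$ and $\mu$ uniform. Then $d_q^-=\log m/\log(1/\beta)>N$, and $\mb$ is the law of $\sum_k\beta^kw_k$ with the $w_k$ independent of law $\nu$.

By (\ref{tight}), with probability at least $\frac12\theta^n$ we have $w_0,\ldots,w_{n-1}\in F$ and $|\sum_{k\geq n}\beta^kw_k|\leq R_0\beta^n$. The sum then lies in a fixed ball and within $R_0\beta^n$ of a hyperplane depending only on $n$. With $r=\beta^n$, (\ref{holder}) gives $\Psi_r(q)\geq M_r(\mb,q)\geq c\,\theta^{nq}r^{(N-1)(q-1)}$. By Theorem \ref{general}, almost surely
$$\uqd(\mu^\w)\leq N-1+\frac{q\log\theta}{(q-1)\log\beta},$$
and this is less than $N$ if $\beta$ is small.

(2) The series in (\ref{dq}) converges at $s=N$, so $d_q^-\geq N$. As in (1), $\mb$ gives mass at least $\frac12\theta^n$ to a translate of $T^nB(0,R_0)$. For $r=a_-^n$ this ellipsoid meets at most $c|\det T|^nr^{-N}$ mesh cubes. Hence
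$$\Psi_r(q)\geq c\,\big(\theta^q|\det T|^{1-q}\big)^nr^{N(q-1)}.$$
Since $\theta^q|\det T|^{1-q}>1$, Theorem \ref{general} gives $\uqd(\mu^\w)<N$.
\end{pf}

In (2) we may take $\nu$ to be an atom of mass $\theta$ plus an absolutely continuous part, so that $\kappa(\nu)=\theta$. Thus the threshold in (\ref{hyp}) is exact for every $T$ and $q$.

For regular $\mu$ the two dimensions agree. The following extends \cite[Corollaries 8.3 and 8.5]{F10}.

\begin{cor}
{\rm(Bernoulli and Gibbs measures)} Suppose that for some $a>0$ we have $\mu(C_{\bu\bv})\geq a\,\mu(C_\bu)\mu(C_\bv)$ for all $\bu,\bv\in I$, as is the case for Bernoulli and Gibbs measures. Then almost surely, for all $q>1$ satisfying $(\ref{hyp})$,
$$\lqd(\mu^\w)=\uqd(\mu^\w)=\min\{d_q^-,N\}.$$
\end{cor}

\begin{pf}
By (\ref{Z}) and the submultiplicativity of $\phi^s$ we have $Z_{\bu\bv}(rr')\geq Z_\bu(r)Z_\bv(r')$, so $S_{rr'}(q)\geq a^qS_r(q)S_{r'}(q)$. Hence $n^{-1}\log S_{2^{-n}}(q)$ converges. As $S_r(q)$ is monotone in $r$, the upper limit in Theorem \ref{main} is a limit.
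\end{pf}

For similarities, Theorem \ref{general} takes a simple form whatever the laws $\nu_i$. A minimum of the same kind occurs in the work of Barral and Feng \cite{BF18} on projections of Mandelbrot measures.

\begin{cor}
{\rm(Similarities)} If the $T_i$ are similarities and $\mu$ is a Bernoulli measure, then almost surely $\lqd(\mu^\w)=\min\{d_q^-,\lqd(\mb)\}$ for all $q>1$.
\end{cor}

\begin{pf}
We have $\Psi_r(q)\geq M_r(\mb,q)$ and $\Psi_r(q)\geq cS_r(q)$, so the upper bound follows from Theorem \ref{general} and Lemma \ref{liminf}. Let $0\leq s<\min\{d_q^-,\lqd(\mb)\}$. Then $M_t(\mb,q)\leq ct^{s(q-1)}$ for all $t>0$. By (\ref{mean}), $\mb_\bu$ is $\mu(C_\bu)$ times the image of $\mb$ under $T_\bu$, so
$$M_r(\mb_\bu,q)\leq c\,\mu(C_\bu)^qM_{r/\alpha_1(T_\bu)}(\mb,q)\leq c\,r^{s(q-1)}\phi^s(T_\bu)^{1-q}\mu(C_\bu)^q.$$
Summing over $\bu$ gives $\Psi_r(q)\leq cr^{s(q-1)}$.
\end{pf}

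\section{Further remarks}

(1) The bound $\uqd(\mu^\w)\leq\min\{d_q^+,N\}$ of \cite{F10} can be strict, even for uniformly distributed displacements. Take $N=1$, $m=4$ and $T_i=\frac12$. In this case $d_q^+$ is by definition the supremum of those $s$ for which $\liminf_n2^{ns(q-1)}\sum_{\bu\in I_n}\mu(C_\bu)^q<\infty$. Let $n_j=j!$ for $j\geq3$. Let $\mu$ be the product measure under which the $k$th letter is uniform if $n_j<k\leq2n_j$ for some $j$, and equals $1$ otherwise. If $\ell(k)$ counts the uniform letters among the first $k$, then $\sum_{\bu\in I_k}\mu(C_\bu)^q=2^{-2(q-1)\ell(k)}$, so $d_q^+=\limsup_n2\ell(n)/n=1$. By Theorem \ref{main}, however,
$$\uqd(\mu^\w)=\limsup_{n\to\infty}\frac1n\min_{0\leq k\leq n}\big(2\ell(k)+n-k\big)=\frac23.$$
Indeed, for $n_j\leq n<n_{j+1}$ the choices $k=n_j$ and $k=n$ bound the minimum by $\min\{n-n_j,2n_j\}+o(n)\leq\frac23n+o(n)$, while for $n=3n_j$ every $k$ gives at least $2n_j$. Upper dimensions are known to be governed by such kernels in other settings, see \cite{FO} for orthogonal projections and \cite{FLM} for packing and box dimensions on typical self-affine sets.

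(2) It is observed in \cite{F10} that displacements with uniformly bounded densities need not be identically distributed. In Theorem \ref{main}, by contrast, the finite list of laws cannot be replaced by a weakly compact family of hyperplane-null laws. Take $N=1$, $m=2$, $T_i=\frac12$ and $\mu$ uniform, so that $d_q^-=1$. Consider the laws of the sums $\sum_{l\geq2}\chi_l2^{-e_l}$, where the $\chi_l$ are independent and uniform on $\{0,1\}$ and the $e_l$ are integers with $4^l<e_l\leq2\cdot4^l$. They have no atoms and form a compact family. For words of length $k+1$ choose the $e_l$ so that $4^l$ divides $k+e_l$. Every point $\Pi^\w(\bi)$ then has the form $\sum_{l\geq2}\sum_{j\geq1}c_{l,j}2^{-j4^l}$ with integers $0\leq c_{l,j}\leq4^l$. The terms with $j4^l>n$ contribute $O(n2^{-n})$, and the sum of the others takes at most $\prod_{l\geq2}(4^l+1)^{n/4^l}$ values. So the support of $\mu^\w$ has upper box dimension at most $\sum_{l\geq2}(2l+1)4^{-l}<\frac12$, and (\ref{formula}) fails by (\ref{holder}).

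(3) Proposition \ref{key} is proved by contradiction and gives no rate for the subexponential factor. In particular it does not decide for which singular laws $\mu^\w$ has a density in $L^q$ when $d_q^->N$. We have also not considered $q\leq1$, where the inequalities of Section 5 do not apply.

\end{document}
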